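# Existence and Nonexistence of Knots in Two-component Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the proposal that two-component Bose–Einstein condensates and two-gap superconductors carry stable knots. In the gauge theory of two-component condensates we prove, at every coupling, a 3/4-power energy bound and the existence of minimizers of arbitrarily large helicity. For two-gap superconductors with strong Andreev–Bashkin drag and large quartic coupling we construct stable static solutions. Their helicity is close to an integer and is protected by an arbitrarily high energy barrier. Without drag we prove that the vacuum is the only finite-energy static solution for $1/3\le\lambda/g^2\le3$. This range contains the coupling used to illustrate the original proposal.

## I. Introduction

The knots of the Skyrme–Faddeev model [1] are the best understood solitons that carry a Hopf charge $Q$. Their energy is at least a constant times $|Q|^{3/4}$ [2], and minimizers exist for infinitely many charges [3]. It is natural to ask whether they survive in a condensate, where the density can vanish and the gauge field can be independent of the order parameter.

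Cho [4] argued that they do, both in a gauge theory of two-component Bose–Einstein condensates (BEC) and in two-gap superconductors. Babaev, Faddeev and Niemi [5] also proposed superconducting knots. The later evidence is mixed.

- The BEC knot has been computed numerically [6].
- In the minimally coupled superconductor the Hopf charge gives no energy bound [7], and numerical knots collapse [8]. Approximate arguments for metastable rings have also been given [9].
- Additional current-current terms were proposed as a cure [10]. Rybakov, Garaud and Babaev [11] found stable knots numerically when the Andreev–Bashkin drag is strong.

We know of no existence proof in these condensate models, and of no nonexistence proof on an interval of couplings.

This paper supplies both. Theorem 1 gives energy-minimizing knots in the BEC theory for every value of $\lambda/g^2$. Theorem 2 gives stable knots with nearly quantized helicity, for strong drag and for the BEC theory, when $\lambda/g^2$ is large. Theorem 3 excludes all static knots, stable or not, from the superconductor of [4] when $1/3\le\lambda/g^2\le3$.

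Section II places the Skyrme–Faddeev knot in a family of energies containing all these models. Section III treats the BEC and Section IV the superconductor. Section V discusses what remains open.

## II. Knot in Skyrme–Faddeev Theory

Let $\phi$ be a complex doublet on $\mathbb R^3$, and put
$$D=\nabla-iA,\quad B=\operatorname{curl}A,\quad J=\operatorname{Im}\phi^\dagger D\phi,\quad \rho=|\phi|,\quad w=\tfrac12(1-\rho^2).$$
We study the energy
$$E=\int\Big(|D\phi|^2+|B|^2+\beta w^2+\gamma|J|^2+U(\phi)\Big),\qquad 0<\beta\le\infty,\quad 0\le\gamma\le\infty. \tag{1}$$
An infinite coefficient stands for the constraint $w=0$ or $J=0$.

The extra potential $U$ is smooth and gauge invariant. It vanishes at some unit vector and satisfies
$$0\le\phi\cdot\nabla U\le6U,$$
where the dot is the real inner product. Examples are $U=0$, the Josephson term $|\phi_1-\phi_2|^2$, and $|\phi_1\phi_2|^2$.

After rescaling, both Hamiltonians of [4] take the form (1), with $U=0$ and $\beta=\lambda/g^2$. The superconductor is $\gamma=0$ and the BEC theory is $\gamma=\infty$. For $0<\gamma<\infty$ we have the model of [11] with equal drag coefficients. For $\gamma=\beta=\infty$ we have the Skyrme–Faddeev energy of $\hat n=\phi^\dagger\vec\sigma\phi$, since then
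$$|D\phi|^2=\tfrac14|\nabla\hat n|^2,\qquad |B|^2=\tfrac18\sum_{i,j}(\hat n\cdot\partial_i\hat n\times\partial_j\hat n)^2 .$$

Let $X_{\gamma,\beta}$ be the set of finite-energy fields with $\phi\in H^1_{\rm loc}$, $A\in H^1$ and $\operatorname{div}A=0$. The helicity, or Chern–Simons index,
$$h=\frac1{4\pi^2}\int A\cdot B$$
is continuous in $A\in H^1$.

Replacing $\phi$ by $\phi/\max(1,\rho)$ keeps $h$ and increases no term of (1). We may therefore assume $\rho\le1$ in all estimates and minimizations. Below, $\|\cdot\|$ is the $L^2$ norm, and $C$ depends only on $U$ and on a positive lower bound for $\beta$.

Our starting point is the identity
$$\operatorname{curl}J=\Omega-\rho^2B,\qquad \Omega_k=\epsilon_{kij}\operatorname{Im}(D_i\phi)^\dagger D_j\phi,\qquad|\Omega|\le|D\phi|^2 . \tag{2}$$
It follows from $[D_i,D_j]=-iF_{ij}$, and extends to bounded $\phi\in H^1_{\rm loc}$ by mollification.

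**Lemma 1.** *A field in $X_{\gamma,\beta}$ of energy $E$ satisfies $\|A\|_{H^1}\le C(E+E^{1/2})$ and*
$$|h|\le CE^{4/3}+\frac{E}{\sqrt{1+\gamma}} . \tag{3}$$
*If $V\in H^1$ and $V_\delta$ is its mollification at scale $\delta$, then*
$$\Big|\int V\cdot B\Big|\le C\delta\|\nabla V\|E^{1/2}+C\|V_\delta\|_\infty E+\|\nabla V\|\Big(\frac E{1+\gamma}\Big)^{1/2}. \tag{4}$$

*Proof.* By (2),
$$B=G-\operatorname{curl}J,\qquad G=\Omega+2wB,\qquad \|G\|_{L^1}\le(1+\beta^{-1/2})E.$$
Since $|J|\le|D\phi|$, we also have $\|J\|^2\le E/(1+\gamma)$.

In Fourier variables $|\hat A|=|\hat B|/|k|$. For $|k|\le1$ we use $|\hat B|\le CE+|k||\hat J|$, and for $|k|>1$ we use $\|B\|^2\le E$. Together with $\|\nabla A\|=\|B\|$, this bounds $\|A\|_{H^1}$. The same argument shows that the Coulomb potential of any finite-energy field lies in $L^2$, so the definition of $X_{\gamma,\beta}$ loses nothing.

Inequality (4) follows from
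$$\int V\cdot B=\int(V-V_\delta)\cdot B+\int V_\delta\cdot G-\int\operatorname{curl}V_\delta\cdot J .$$
Now take $V=A$. Sobolev's inequality gives $\|A_\delta\|_\infty\le C\delta^{-1/2}E^{1/2}$, and the choice $\delta=E^{1/3}$ gives (3). ∎

The next two lemmas are known in substance [3,12]. We include short proofs in our setting.

**Lemma 2.** *On $X_{\infty,\infty}$ the helicity is an integer.*

*Proof.* Here $\phi$ maps into $S^3$, and $A=\phi^*\theta$ with $\theta=\operatorname{Im}z^\dagger dz$. Moreover $\nabla\phi=D\phi+iA\phi\in L^2$, and $dA\in L^1\cap L^2$ by (2).

Every smooth 2-form on $S^3$ can be written as $\alpha=f\,d\theta+\theta\wedge\eta$. Hence
$$\phi^*\alpha=f(\phi)\,dA+A\wedge\phi^*\eta\ \in\ L^1\cap(L^2+L^{3/2}).$$
For bounded $H^1_{\rm loc}$ maps one has $d\phi^*\eta=\phi^*d\eta$, and this form lies in $L^2+L^{3/2}$ by the last display. We may thus apply the Leibniz rule after mollifying $A$, and pass to the limit in $H^1\cap L^3$. This gives $d\phi^*\alpha=\phi^*d\alpha$. The right side is a bounded multiple of $A\wedge dA\in L^1$, so a cutoff argument gives $\int\phi^*d\alpha=0$.

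Since $\int_{S^3}\theta\wedge d\theta=4\pi^2$, it follows that $\int\phi^*\omega=h\int_{S^3}\omega$ for every smooth 3-form $\omega$. The area formula for Sobolev maps [13] gives $\int\phi^*\omega=\int_{S^3}N\omega$, where $N$ is the integer-valued signed multiplicity. Thus $N=h$ almost everywhere. ∎

**Lemma 3.** *For each integer $k\ge1$ there is a smooth field in $X_{\infty,\infty}$ with $h=k^4$ and $E\le Ck^3$.*

*Proof.* Let $\hat n_\infty\in S^2$ correspond to a zero of $U$. Take a smooth map $\hat n_0$ of Hopf invariant 1 that equals $\hat n_\infty$ outside the unit ball.

Choose $k^2$ disjoint discs of radius comparable to $1/k$ in $S^2\setminus\{\hat n_\infty\}$. Let $g_k$ wrap each of them once around $S^2$ and send the rest to $\hat n_\infty$, with $|dg_k|\le Ck$.

The map $\hat n(x)=g_k(\hat n_0(x/k))$ has Hopf invariant $(\deg g_k)^2=k^4$. It satisfies $|\nabla\hat n|\le C$ and equals $\hat n_\infty$ for $|x|\ge k$. Lift it to $S^3$ and pass to the Coulomb gauge. By Whitehead's formula, $h$ is the Hopf invariant. ∎

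These trial fields lie in every $X_{\gamma,\beta}$, with the same energy. We next describe how compactness can fail, allowing the couplings to vary.

**Lemma 4.** *Let $(\gamma_k,\beta_k)\to(\gamma,\beta)$ with $\beta>0$. Let $(\phi_k,A_k)\in X_{\gamma_k,\beta_k}$ satisfy $|\phi_k|\le1$, $E_k\to E_*<\infty$ and $h_k\to h_*$. Along a subsequence there are at most countably many weak limits of translates, $(\phi^j,A^j)\in X_{\gamma,\beta}$, whose energies and helicities satisfy*
$$\sum_jE^j\le E_*,\qquad\Big|h_*-\sum_jh^j\Big|\le\frac{E_*}{\sqrt{1+\gamma}}. \tag{5}$$

We call these limits *profiles*.

*Proof.* By Lemma 1 the sequence $A_k$ is bounded in $H^1$. The profile decomposition [14] provides a subsequence and points $x_k^j$ with the following properties:

- $|x^i_k-x^j_k|\to\infty$ for $i\ne j$;
- $A_k(\cdot+x_k^j)\rightharpoonup A^j$ in $H^1$;
- the remainders $r_k^l=A_k-\sum_{j\le l}A^j(\cdot-x_k^j)$ satisfy $\|\nabla r_k^l\|\le\|\nabla A_k\|+o(1)$ and $\lim_l\limsup_k\|r_k^l\|_{L^4}=0$.

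The gradients $\nabla\phi_k$ are bounded in $L^2$. After a diagonal extraction, $\phi_k(\cdot+x^j_k)$ converges to some $\phi^j$ weakly in $H^1_{\rm loc}$ and almost everywhere. The translates of $D\phi_k$, $B_k$ and $J_k$ then converge weakly in $L^2$ to the corresponding fields of $(\phi^j,A^j)$.

Lower semicontinuity on large disjoint balls gives the first inequality in (5). It also gives the constraints when a coupling tends to infinity. By (3), the series $\sum h^j$ converges absolutely.

Finally,
$$4\pi^2h_k=4\pi^2\sum_{j\le l}h^j+\int r_k^l\cdot B_k+o(1).$$
Apply (4) with $V=r_k^l$, using $\|V_\delta\|_\infty\le C_\delta\|V\|_{L^4}$. Let $k\to\infty$, then $l\to\infty$, then $\delta\to0$. ∎

**Lemma 5.** *Given $\Lambda,\varepsilon>0$, there is $\Gamma$ such that $\operatorname{dist}(h,\mathbb Z)<\varepsilon$ whenever $\gamma,\beta\ge\Gamma$ and $E\le\Lambda$.*

*Proof.* Otherwise there is a sequence of counterexamples with $\gamma_k,\beta_k\to\infty$. Their helicities are bounded by (3). Lemmas 4 and 2 express a limit $h_*$ as a convergent sum of integers, which is a contradiction. ∎

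## III. Knot in Two-component Bose–Einstein Condensates

Let $\gamma=\infty$. Wherever $\phi=\rho\xi$ is nonzero, the constraint $J=0$ says that $A=\operatorname{Im}\xi^\dagger\nabla\xi$. So $A$ is the velocity and $B$ the vorticity, as in [4]. For smooth fields that have no zeros and have $\hat n$ constant near infinity, $h$ is the Hopf charge.

Finite energy does not keep $\rho$ away from zero, and on the zero set the constraint leaves $A$ free. We therefore fix the helicity rather than a homotopy class, as in Woltjer's principle [15].

**Theorem 1.** *Let $\gamma=\infty$ and $0<\beta\le\infty$. There are positive constants $c,C,M$ with the following properties.*

*(a) Every field satisfies $E\ge c|h|^{3/4}$, however small its density.*

*(b) For every $H\ge1$ there is a field with $H\le h\le MH$ and $E\le Ch^{3/4}$ that has the least energy among all fields of the same helicity.*

*Proof.* Part (a) is (3). For (b), fix $L\ge1$ and set
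$$m=\inf_{h>0}\frac{E}{\min(h,L)} .$$
Lemma 3, with $L\le k^4\le16L$, gives $m\le C_1L^{-1/4}$.

If a field has ratio at most $2C_1L^{-1/4}$, then by (a)
$$ch^{3/4}\le2C_1L^{-1/4}\min(h,L).$$
This forces $aL\le h\le bL$, with constants $0<a\le1\le b$ independent of $L$. Hence $m>0$. A minimizing sequence has a subsequence with $h_k\to h_*\in[aL,bL]$ and $E_*=m\min(h_*,L)$.

Since $\gamma=\infty$, Lemma 4 gives $\sum h^j=h_*$. Therefore
$$E_*\ \ge\ \sum_{h^j>0}E^j\ \ge\ m\sum_{h^j>0}\min(h^j,L)\ \ge\ m\min(h_*,L)=E_* .$$
Equality holds throughout, so every profile of positive helicity attains $m$. There is at least one such profile.

This profile minimizes the energy at its own helicity $h\in[aL,bL]$. Its energy is at most $mh\le C_1b^{1/4}h^{3/4}$. Take $L=H/a$ and $M=b/a$. ∎

Theorem 1 applies in particular at $\lambda/g^2=1$, the value used in [4]. For large $\beta$, the case $\gamma=\infty$ of Theorem 2 below gives knots that are stable even when the helicity is allowed to vary.

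## IV. Knot in Two-gap Superconductors

### A. Strong drag

At finite $\gamma$ nothing constrains the helicity, so a knot can only be a local minimum. Lemma 5 supplies the wall around it. We combine the singular-limit idea of Kohn and Sternberg [16] with Lin and Yang's use of sublinear energy growth [3].

For integers $P\ge1$ let
$$e_{\gamma,\beta}(P)=\inf\{E:\ h>P-\tfrac12\},\qquad e=e_{\infty,\infty}.$$
Then $e_{\gamma,\beta}\le e$. The function $e$ is nondecreasing, and $cP^{3/4}\le e(P)\le CP^{3/4}$ by (3) and Lemma 3.

Let $\mathcal Q$ be the set of integers $Q\ge1$ such that
$$\frac{e(Q)}Q<\frac{e(P)}P\quad(1\le P<Q),\qquad e(Q)<e(Q+1). \tag{6}$$
This set is infinite. Indeed, $e(P)/P$ is positive and tends to zero, so infinitely many $Q_0$ satisfy the first condition. For each of them, the largest $Q$ with $e(Q)=e(Q_0)$ satisfies both.

**Theorem 2.** *For every $Q\in\mathcal Q$ there is $\Gamma$ such that the following hold for $\Gamma\le\gamma,\beta\le\infty$.*

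*(a) The energy attains its infimum on the open set $\{h>Q-\frac12\}$.*

*(b) If $\gamma$ and $\beta$ are finite, every minimizer is a weak solution of the static field equations with nonnegative second variation.*

*Moreover, as $\gamma,\beta\to\infty$:*

*(c) The helicity of the minimizers tends to $Q$. Up to translations and subsequences, $D\phi$ and $B$ converge strongly in $L^2$ to those of a Skyrme–Faddeev minimizer of Hopf charge $Q$.*

*(d) The infimum of the energy on $\{h=Q\pm\frac12\}$ tends to infinity.*

*Proof.* We first show that, for large $\Gamma$,
$$e_{\gamma,\beta}(P)>\frac PQ\,e(Q)\qquad(1\le P<Q). \tag{7}$$
There is nothing to prove if $Q=1$. Otherwise put $f=\min_{P<Q}e(P)/P$, which exceeds $e(Q)/Q$ by (6).

Fix $P<Q$, and consider fields of bounded energy with $h>P-\frac12$ and $\gamma_k,\beta_k\to\infty$. Their profiles have integer helicities with sum at least $P$. A profile with $h^j\ge1$ has
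$$E^j\ge e(\min(h^j,P))\ge f\min(h^j,P).$$
Summing gives $E_*\ge fP$. This proves (7).

(a) Put $\Lambda=e(Q)+1$, and let $C$ be the constant in (3) for $\beta\ge1$. Choose $\tau\in(0,\Lambda)$ with $C\Lambda\tau^{1/3}<\frac18$. Enlarge $\Gamma\ge1$ so that $\Lambda/\sqrt\Gamma<\frac18$, and so that Lemma 5 holds with $\varepsilon=\tau/(8\Lambda)$.

Fix $\gamma,\beta\ge\Gamma$ and apply Lemma 4 to a minimizing sequence. Then
$$h_*\ge Q-\tfrac12,\qquad E_*=e_{\gamma,\beta}(Q)\le e(Q).$$
There are three contributions to $h_*$.

- At most $\Lambda/\tau$ profiles have energy at least $\tau$. Their helicities differ from the nearest integers $P_j$ by less than $\frac18$ in total.
- By (3), all other profiles together contribute less than $\frac14$ in absolute value.
- The error in (5) is less than $\frac18$.

Thus $\sum P_j>Q-1$, that is, $\sum P_j\ge Q$. If every $P_j$ were smaller than $Q$, then (7) would give
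$$E_*\ge\sum_{P_j\ge1}e_{\gamma,\beta}(P_j)>e(Q),$$
which is false. So some profile has $P_j\ge Q$. It lies in $\{h>Q-\frac12\}$ and has energy at most $E_*$, so it is a minimizer.

(b) Perturb a minimizer by $t(\delta\phi,\delta A)$, with $\delta\phi$ and $\delta A$ smooth and compactly supported. A smooth gauge transformation replaces $\delta A$ by its divergence-free part, which lies in $H^1$. For small $t$ the perturbed field therefore stays in $\{h>Q-\frac12\}$. Its energy is a smooth function of $t$ with a local minimum at $t=0$.

(c) Apply Lemma 4 to minimizers with $\gamma_k,\beta_k\to\infty$. Then $E_*\le e(Q)$, and the profiles have integer helicities with sum at least $Q$. By the first condition in (6), some profile has $h^j\ge Q$. Hence
$$e(Q)\le E^j\le E_*\le e(Q).$$
The second condition in (6) forces $h^j=Q$. All other profiles have zero energy, so $h_*=Q$.

Each term of (1) is lower semicontinuous, and the total energies converge. Therefore $\|D\phi_k\|$ and $\|B_k\|$ converge to the norms of their weak limits, which gives strong convergence.

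(d) This is Lemma 5. ∎

By (c) and (d), for large $\gamma$ and $\beta$ every continuous path from one of these knots to the vacuum crosses an energy as high as we please. The knots themselves have energy at most $e(Q)$. Taking $\Gamma$ large enough, we obtain any prescribed finite number of distinct stable knots at the same couplings.

### B. No drag

We now return to the superconductor of [4], where $\gamma=0$. Its static equations are
$$D^2\phi=-\beta w\phi+\tfrac12\nabla U,\qquad\operatorname{curl}B=J. \tag{8}$$

**Theorem 3.** *Let $\gamma=0$ and $\frac13\le\beta\le3$. Every smooth finite-energy solution of (8) on $\mathbb R^3$ is a vacuum: $B=0$, $D\phi=0$ and $|\phi|=1$. This holds for any number of components of $\phi$.*

We assume no symmetry, stability or rate of decay. The comparison $|B|\le w$ used below for $\beta\le1$ goes back to Jaffe and Taubes [17]. For one component, with $U=0$ and $\beta=1$, the theorem follows from the monotonicity formula of Pigati and Stern [18].

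*Proof.* Put $S=|D\phi|^2$ and $W=\frac12\phi\cdot\nabla U$, so that $0\le W\le3U$. Equations (8), identity (2) and Kato's inequality give
$$-\Delta w+\beta\rho^2w=S+W,\qquad-\Delta|B|+\rho^2|B|\le S. \tag{9}$$

We use two elementary facts.

- A nonnegative subharmonic function in $L^2(\mathbb R^3)$ vanishes.
- If $\chi_R\uparrow1$ are standard cutoffs and $f\in L^2$, then $\int f\Delta\chi_R=O(R^{-1/2})$.

By (9), the negative part of $w$ is subharmonic. Hence $0\le w\le\frac12$. Testing the first equation of (9) with $\chi_R$ gives
$$\beta\int\rho^2w=\int(S+W)<\infty .$$
In particular $w=\rho^2w+2w^2$ is integrable.

The stress tensor
$$T_{ij}=2\operatorname{Re}(D_i\phi)^\dagger D_j\phi-2B_iB_j+\delta_{ij}\big(|B|^2-S-\beta w^2-U\big)$$
is integrable and divergence free. Testing it with $x\chi_R$ gives Derrick's identity, and hence
$$\int|B|^2=\int(S+3\beta w^2+3U)\ \ge\ \beta\int(\rho^2w+3w^2)=\beta\int(w+w^2). \tag{10}$$
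We show that (10) fails unless $w\equiv0$.

*Case $\frac13\le\beta\le1$.* By (9), $\Delta(|B|-w)\ge\rho^2(|B|-w)$. The positive part of $|B|-w$ is then subharmonic, so $|B|\le w$. Now (10) gives
$$\int\big(\beta\rho^2w+(3\beta-1)w^2\big)\le0 .$$
So $w$ takes only the values $0$ and $\frac12$. It is continuous and lies in $L^2$, and therefore vanishes.

*Case $1<\beta\le3$.* Let $v\in H^1$ minimize
$$\int|\nabla v|^2+\rho^2(v-w)^2 .$$
This functional is coercive, by Sobolev's inequality, because $\{\rho^2<\frac12\}$ has finite measure. The minimizer is smooth and solves $\Delta v=\rho^2(v-w)$.

Truncation shows that $0\le v\le\frac12$. Since $v$ and $\Delta v$ are bounded, $v$ is Lipschitz, and so tends to zero at infinity. The strong maximum principle, applied to $\frac12-v$, gives $\sup v<\frac12$.

The function $u=w+(\beta-1)v$ satisfies $-\Delta u+\rho^2u=S+W$. As in the first case, we conclude that $|B|\le u$.

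Write $p=2w$ and $q=2v$, so that $\Delta v=\frac12(1-p)(q-p)$. Expanding both sides verifies the identity
$$3(w+w^2)-(w+2v)^2+\frac{3\,\Delta v}{1-2v}=\frac{(4-q)(p-q)^2+3q(1-q)^2}{2(1-q)} . \tag{11}$$
The right side is nonnegative, and it vanishes only where $p=q=0$.

The function $g=-\frac12\log(1-2v)$ lies in $L^2$ and satisfies $\Delta g\ge\Delta v/(1-2v)$. Multiply (11) by $\chi_R$, integrate, and let $R\to\infty$. If $w\not\equiv0$, we obtain
$$\int(w+2v)^2<3\int(w+w^2).$$
Finally, $u=(1-t)w+t(w+2v)$ with $t=\frac12(\beta-1)\in(0,1]$. By convexity,
$$\int|B|^2\le(1-t)\int w^2+t\int(w+2v)^2<(1+2t)\int(w+w^2)=\beta\int(w+w^2).$$
This contradicts (10).

In both cases $w\equiv0$. Then (9) gives $S=0$, and the comparison bound gives $B=0$. ∎

The superconducting helical vortices of [4] are computed at $g=1$ and $\lambda=2$, that is, at $\beta=2$. Theorem 3 shows that they cannot be closed into a static knot of finite energy, with or without a Josephson term.

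## V. Discussion

The two proposals of [4] have different outcomes, and identity (2) explains why. In the BEC theory the current $J$ vanishes, so helicity costs energy even where the density is small. In the minimally coupled superconductor the current screens the magnetic field. For $\frac13\le\beta\le3$, too little magnetic energy remains to balance the tension in (10). Strong drag suppresses the current, and at large $\beta$ this restores stable knots.

The results have the following limits.

- The knots of Theorems 1 and 2 are minimizers in the energy space, and their knottedness is measured by helicity. We have not proved that they are smooth or that $\phi$ has no zeros. An exact Hopf charge is identified only in the limit of Theorem 2(c).
- For $\gamma=\infty$ we prove minimality, but do not derive the field equations near the zeros of $\phi$. The helicities in Theorem 1 need not be integers.
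- The threshold $\Gamma$ is not explicit and depends on $Q$.
- Theorem 3 says nothing about $\beta<\frac13$ or $\beta>3$. In particular it does not exclude knots in strongly type-II superconductors.
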